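\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{booktabs,array}
\usepackage{cite}
\usepackage{hyperref}

\allowdisplaybreaks[4]

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Kanade--Russell Mod 12 Identities with Free Parameters]
{Kanade--Russell Mod 12 Identities with Free Parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Wang recently proved the last six of the seventeen Kanade--Russell conjectures of modulus 12. We show that the four quadruple sum identities among them, labeled 7, 7a, 8 and 8a, come from two sum-to-product identities with two and three free parameters. The first of these also contains an identity conjectured by Andrews and Uncu, and the second contains an analytic form of Capparelli's identity. As an application, we refine the partition identities 8 and 8a by the number of runs of consecutive parts, and we find a third refined identity of the same kind. Both parameterized identities are proved by a telescoping argument which can be checked by hand.
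\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}
The identities
\begin{align}\label{RR}
\sum_{n=0}^\infty \frac{q^{n^2}}{(q;q)_n}=\frac{1}{(q,q^4;q^5)_\infty}, \quad \sum_{n=0}^\infty \frac{q^{n^2+n}}{(q;q)_n}=\frac{1}{(q^2,q^3;q^5)_\infty}
\end{align}
of Rogers \cite{Rogers} and Ramanujan are the models for a large family of results which equate a $q$-hypergeometric sum with an infinite product. We take $0<|q|<1$ and write
\begin{align*}
(a;q)_n:=\prod_{k=0}^{n-1}(1-aq^k), \quad (a_1,\dots,a_m;q)_n:=\prod_{j=1}^m(a_j;q)_n, \quad n\in\mathbb{Z}_{\geq 0}\cup\{\infty\}.
\end{align*}
Such an identity often says that partitions with restricted differences between their parts are as numerous as partitions with parts in prescribed residue classes.

Computer searches led Kanade and Russell \cite{KR-2015,KR-2019} and Russell \cite{Russell} to five conjectures of this type with modulus 9 and seventeen with modulus 12. All of them are now theorems. Xia \cite{Xia} proved the five mod 9 identities, and Mizuno \cite{Mizuno} independently proved the three symmetric ones. Bringmann, Jennings-Shaffer and Mahlburg \cite{BJSM} proved seven of the mod 12 identities, Rosengren \cite{Rosengren} proved four more, and Wang \cite{Wang2026} proved the last six. Two of these six, labeled $I_{5a}$ and $I_{6a}$, involve triple sums. The other four involve the series
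\begin{align}\label{F-defn}
F(u,v,w,t):=\sum_{i,j,k,\ell \geq 0}\frac{(-1)^{\ell}q^{\binom{i+2j+3k+4\ell}{2}+2\ell^2-2\ell}u^{i}v^{j}w^{k}t^{\ell}}{(q;q)_{i}(q^2;q^2)_{j}(q^3;q^3)_{k}(q^4;q^4)_{\ell}}.
\end{align}
They form \cite[Theorem 1.2]{Wang2026} and read
\begin{align}
F(q,q^3,q^6,q^8)&=\frac{1}{(q,q^3,q^4,q^6,q^8,q^9,q^{11};q^{12})_\infty}, \tag{KR7} \label{KR7} \\
F(q^3,q^5,q^6,q^{12})&=\frac{1}{(q^3,q^4,q^5,q^6,q^7,q^8,q^9;q^{12})_\infty}, \tag{KR7a} \label{KR7a} \\
F(q^2,q^3,q^5,q^8)&=\frac{1}{(q^2,q^3,q^4,q^5,q^8,q^9,q^{11};q^{12})_\infty}, \tag{KR8}\label{KR8}
\end{align}
\begin{align}
&F(q^2,q^3,q^4,q^8)+qF(q^3,q^5,q^7,q^{12})+q^3F(q^4,q^7,q^{10},q^{16})\nonumber \\
& \quad -q^7F(q^5,q^9,q^{13},q^{20}) =\frac{1}{(q,q^3,q^4,q^7,q^8,q^9,q^{10};q^{12})_\infty}. \tag{KR8a} \label{KR8a}
\end{align}
Wang treats them one at a time. He writes each sum as a contour integral, evaluates five series of residues, and adds the results by means of theta function identities, several of which are verified by computer.

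Some Rogers--Ramanujan type identities belong to families in which the sum remains a product while a parameter varies. The little G\"ollnitz identities are cases of Lebesgue's identity, and Capparelli's identities are cases of a parameterized identity of Alladi, Andrews and Gordon \cite{AAG}. We prove here that \eqref{KR7}--\eqref{KR8a} also come from such families.

For a function $f(z)=\sum_{n\geq 0}f_nz^n$ analytic at the origin, put
\begin{align}\label{Lambda-defn}
\Lambda(f):=\sum_{n=0}^\infty f_nq^{\binom{n}{2}}.
\end{align}
When $f$ is a quotient of infinite products, Euler's identities turn $\Lambda(f)$ into an explicit multiple sum. For instance,
\begin{align}\label{F-Lambda}
F(u,v,w,t)=\Lambda\left(\frac{(tz^4;q^4)_\infty}{(uz;q)_\infty(vz^2;q^2)_\infty(wz^3;q^3)_\infty}\right).
\end{align}
Our main results are the next two theorems.

\begin{theorem}\label{thm-sextic}
Let
\begin{align*}
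\Phi(x,y;z):=\frac{(-q^2z;q)_\infty(-xz^2,-yz^2;q^2)_\infty(-xyz^3/q;q^3)_\infty(q^5xyz^6;q^6)_\infty}{(q^3z^2,xyz^4/q^2;q^2)_\infty(qxz^3,qyz^3;q^3)_\infty}.
\end{align*}
For all complex numbers $x$ and $y$ we have
\begin{align}\label{eq-sextic}
\Lambda\Big((1+xyz^5/q)\,\Phi(x,y;z)\Big)=\frac{(-qx,-qy;q^6)_\infty}{(q^2,q^3,q^4;q^6)_\infty}.
\end{align}
\end{theorem}

\begin{theorem}\label{thm-quadratic}
Let
\begin{align*}
\Theta(a,b,c;z):=\frac{(-az,-bz,-cz;q)_\infty(-abcz^2/q;q^2)_\infty}{(qz;q)_\infty(abz^2/q,acz^2/q,bcz^2/q;q^2)_\infty}.
\end{align*}
For all complex numbers $a$, $b$ and $c$ we have
\begin{align}\label{eq-quadratic}
\Lambda\Big((1+abcz^3/q^2)\,\Theta(a,b,c;z)\Big)=(-q;q)_\infty(-a,-b,-c;q^2)_\infty.
\end{align}
\end{theorem}

To display the case $y=0$ of Theorem \ref{thm-sextic} as an identity for quadruple sums, we define
\begin{align}\label{K-defn}
K(u,v,w,t):=\sum_{i,j,k,\ell\geq 0}\frac{q^{\binom{i+2j+3k+2\ell}{2}+\binom{i}{2}+\ell^2-\ell}u^iv^jw^kt^\ell}{(q;q)_i(q^2;q^2)_j(q^3;q^3)_k(q^2;q^2)_\ell}.
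\end{align}
We shall see that $K(u,v,w,u^2)=F(u,v,w,u^4)$.

\begin{corollary}\label{cor-8}
For every complex number $s$ we have
\begin{align}\label{eq-8s}
K(q^2,q^3,sq^5,sq^4)=\frac{(-sq^5;q^6)_\infty}{(q^2,q^3,q^4;q^6)_\infty}
\end{align}
and
\begin{align}\label{eq-8as}
&K(q^2,q^3,sq^4,sq^4)+sqK(q^3,q^5,sq^7,sq^6)+sq^3K(q^4,q^7,sq^{10},sq^8)\nonumber\\
&\quad -sq^7K(q^5,q^9,sq^{13},sq^{10})=\frac{(-sq;q^6)_\infty}{(q^2,q^3,q^4;q^6)_\infty}.
\end{align}
At $s=1$ these are \eqref{KR8} and \eqref{KR8a}.
\end{corollary}

The identities 7 and 7a need both theorems.

\begin{corollary}\label{cor-7}
Let $\omega$ be a primitive cube root of unity. The series
\begin{align*}
F(q,q^3,q^6,q^8)-qF(q^3,q^5,q^6,q^{12}) \quad\text{and}\quad F(q,q^3,q^6,q^8)+qF(q^3,q^5,q^6,q^{12})
\end{align*}
equal the left side of \eqref{eq-sextic} at $(x,y)=(q^2,0)$ and the left side of \eqref{eq-quadratic} at $(a,b,c)=(\omega q^2,\omega^2q^2,q)$, respectively. Consequently, \eqref{KR7} and \eqref{KR7a} hold.
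\end{corollary}

Other known results lie in the same two families. The choice $(x,y)=(-q^3,0)$ in \eqref{eq-sextic} gives
\begin{align}\label{AU}
\sum_{i,j\geq 0}\frac{(-1)^jq^{i^2+3ij+3j(3j+1)/2+i+j}}{(q;q)_i(q^3;q^3)_j}=\frac{1}{(q^2,q^3;q^6)_\infty},
\end{align}
which was conjectured by Andrews and Uncu \cite{AU} and proved by Chern \cite{Chern} and Wang \cite{Wang2023}. The case $c=0$ of \eqref{eq-quadratic} is an integral evaluation of Rosengren \cite[Section 5]{Rosengren}, from which he derived Capparelli's identity. The product in \eqref{eq-quadratic} also occurs, with a different sum side, in the hierarchy of Alamoudi and Alladi \cite{AA}.

The parameter $s$ in Corollary \ref{cor-8} has a simple combinatorial meaning. We write partitions with their parts in weakly increasing order, and we say that a partition \emph{avoids} a pattern if no block of adjacent parts has that form. With $r\geq 1$ arbitrary, the patterns we need are
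\begin{align*}
&P_1: r+r+r, \quad P_2: r+r+(r+1), \quad P_3: r+(r+1)+(r+1), \\
&P_4: r+r+r+r, \quad P_5: r+r+r+(r+2), \quad P_6: r+r+(r+1)+(r+2), \\
&P_7: r+(r+1)+(r+2)+(r+2), \quad P_8: r+(r+1)+(r+2)+(r+3), \\
&P_{10}: r+r+(r+2)+(r+2)+(r+3), \\
&P_{11}: r+(r+1)+(r+1)+(r+3)+(r+3), \\
&P_{12}: r+r+(r+2)+(r+2)+(r+2).
\end{align*}
Except for $P_{12}$, the labels are those of \cite{Wang2026}. A \emph{run} of a partition is a maximal set of two or more consecutive integers all of which are parts. For example, $2+3+3+6+8+9+10$ has the two runs $\{2,3\}$ and $\{8,9,10\}$.

\begin{theorem}\label{thm-partition}
Fix a row of Table \ref{tab-refined}, and let $\pi$ range over the partitions allowed by that row. Then
\begin{align}\label{eq-refined}
\sum_{\pi}s^{\nu(\pi)}q^{|\pi|}=\frac{(-sq^d;q^6)_\infty}{(q^2,q^3,q^4;q^6)_\infty}.
\end{align}
Thus for all $m,n\geq 0$, the allowed partitions of $n$ with $\nu(\pi)=m$ are as numerous as the pairs of partitions $(\alpha,\beta)$ with $|\alpha|+|\beta|=n$, where $\alpha$ consists of $m$ distinct parts congruent to $d$ modulo $6$ and the parts of $\beta$ are congruent to $2$, $3$ or $4$ modulo $6$.
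\end{theorem}

\begin{table}[htbp]
\centering
\caption{The partitions and statistics in Theorem \ref{thm-partition}}\label{tab-refined}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c>{\raggedright\arraybackslash}p{5.9cm}>{\raggedright\arraybackslash}p{4.9cm}c}
\toprule
Identity & Restrictions on $\pi$ & Statistic $\nu(\pi)$ & $d$\\
\midrule
8 & No part is $1$; avoids $P_1$, $P_2$, $P_7$, $P_8$, $P_{11}$ & Number of runs & 5\\
8a & Avoids $1+1$, $1+2+3$, $2+2+3$, $P_1$, $P_3$, $P_6$, $P_8$, $P_{10}$ & Number of runs after a part $0$ is adjoined & 1\\
8b & If $1$ is a part, then $2$ is a part and $3$ is not; avoids $P_2$, $P_3$, $P_4$, $P_5$, $P_8$, $P_{12}$ & Number of runs plus number of part sizes occurring three times & 3\\
\bottomrule
\end{tabular}
\end{table}

For example, take the first row with $n=11$ and $m=1$. The partitions $5+6$, $2+3+6$, $2+4+5$ and $3+4+4$ are matched in number by the pairs $(11,\emptyset)$, $(5,2+2+2)$, $(5,2+4)$ and $(5,3+3)$. Summing the first two rows over $m$ gives back the partition identities 8 and 8a of \cite{KR-2019,Wang2026}. We have not found the third row in the literature, even for $s=1$, and the label 8b is ours. For $m=0$ all three rows reduce to a known mod 6 partition theorem, whose analytic form is Bressoud's identity \eqref{Bressoud} below.

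Theorems \ref{thm-sextic} and \ref{thm-quadratic} may be viewed as integral counterparts of summation formulas of Rahman. When $\Lambda$ is written as a contour integral, series of the shape of his sextic sum \cite{Rahman1989} and his quadratic sums \cite{Rahman1993} appear as sums of residues. Special cases of these formulas and of a formula of Chu and Wang \cite{Chu-Wang} are the main tools of \cite{Wang2026}, and the way they are used there suggested our theorems. The idea of evaluating a sum and a difference separately is also taken from \cite[Section 4]{Wang2026}, where it is applied to single series. Our proofs, however, compute no residues. We show directly that the left sides of \eqref{eq-sextic} and \eqref{eq-quadratic} satisfy first order $q$-difference equations in the parameters, by giving certificates in the style of Wilf and Zeilberger \cite{WZ}. For Theorem \ref{thm-partition} we use the staircase method of Kanade and Russell \cite{KR-2019}, while keeping track of one more statistic.

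We do not extend the triple sum identities $I_{5a}$ and $I_{6a}$. The one-parameter versions of those sums in \cite[Section 3]{Wang2026} are multiples of ${}_2\phi_1$ series, and we know of no version that is a product for all values of a parameter. Nor do we have a partition refinement of 7 or 7a.

Section \ref{sec-pre} records the classical formulas we use and the basic properties of $\Lambda$. Theorems \ref{thm-sextic} and \ref{thm-quadratic} are proved in Section \ref{sec-main}. We deduce the two corollaries in Section \ref{sec-quadruple} and Theorem \ref{thm-partition} in Section \ref{sec-partition}.

\section{Preliminaries}\label{sec-pre}
We quote three results. The first is the pair of expansions due to Euler \cite[(II.1), (II.2)]{GR}:
\begin{align}\label{Euler}
\frac{1}{(z;q)_\infty}=\sum_{n=0}^\infty \frac{z^n}{(q;q)_n} \quad (|z|<1), \qquad (-z;q)_\infty=\sum_{n=0}^\infty \frac{q^{\binom{n}{2}}z^n}{(q;q)_n}.
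\end{align}
The second is Jacobi's triple product identity \cite[(II.28)]{GR}, in the form
\begin{align}\label{Jacobi}
\vartheta(a,b):=\sum_{n=-\infty}^\infty a^{n(n+1)/2}b^{n(n-1)/2}=(-a,-b,ab;ab)_\infty, \quad |ab|<1.
\end{align}
Separating even and odd $n$ in this sum gives
\begin{align}\label{dissection}
\vartheta(a,b)=\vartheta(a^3b,ab^3)+a\,\vartheta(b/a,a^5b^3).
\end{align}
The third is a modulus 6 case of Bressoud's identities \cite{Bressoud}, of which another proof is given in \cite{Wang2023}:
\begin{align}\label{Bressoud}
\sum_{i,j\geq 0}\frac{q^{i^2+2ij+2j^2+i+2j}}{(q;q)_i(q^2;q^2)_j}=\frac{1}{(q^2,q^3,q^4;q^6)_\infty}.
\end{align}

Formula \eqref{F-Lambda} is immediate from \eqref{Euler}, and so is
\begin{align}\label{K-Lambda}
K(u,v,w,t)=\Lambda\left(\frac{(-uz;q)_\infty(-tz^2;q^2)_\infty}{(vz^2;q^2)_\infty(wz^3;q^3)_\infty}\right).
\end{align}
Since
\begin{align}\label{quartic-split}
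(u^4z^4;q^4)_\infty=(uz,-uz;q)_\infty(-u^2z^2;q^2)_\infty,
\end{align}
a comparison of \eqref{F-Lambda} and \eqref{K-Lambda} shows that
\begin{align}\label{K-F}
K(u,v,w,u^2)=F(u,v,w,u^4).
\end{align}

If $f$ is analytic and bounded by $M$ on $|z|\leq\rho$, then $|f_n|\leq M\rho^{-n}$. Hence the series \eqref{Lambda-defn} converges absolutely, and $\Lambda$ is continuous with respect to uniform convergence on any fixed disc about the origin. By \eqref{Jacobi}, $\Lambda(f)$ is also the constant term of $f(-z)(qz,1/z,q;q)_\infty$, which is the integral used in \cite{Rosengren,Wang2026}. The only other property of $\Lambda$ that we need is the following.

\begin{lemma}\label{lem-shift}
Let $f$, $\widetilde{f}$ and $H$ be analytic at the origin, and let $\kappa$ be a constant.

\textup{(1)} For every integer $r\geq 0$,
\begin{align}\label{shift}
\Lambda\big(z^rf(z)\big)=q^{\binom{r}{2}}\Lambda\big(f(q^rz)\big).
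\end{align}

\textup{(2)} If
\begin{align}\label{certificate}
f(z)+zH(z)=\kappa q^{-1}z^2\widetilde{f}(z/q^2)+H(qz),
\end{align}
then $\Lambda(f)=\kappa\Lambda(\widetilde{f})$.
\end{lemma}
\begin{proof}
Part (1) follows from $\binom{n+r}{2}=\binom{n}{2}+rn+\binom{r}{2}$. It gives $\Lambda(zH(z))=\Lambda(H(qz))$ and $\Lambda(z^2\widetilde{f}(z/q^2))=q\Lambda(\widetilde{f})$, so part (2) follows on applying $\Lambda$ to \eqref{certificate}.
\end{proof}

\section{Proofs of the parameterized identities}\label{sec-main}

\subsection{The two-parameter identity}
Put $p=xy$ and
\begin{align*}
X(\xi):=(1+x\xi)(1+y\xi), \quad D:=(1-pz^4/q^2)(1-pz^4).
\end{align*}
The proof rests on two polynomial identities.

\begin{lemma}\label{lem-poly}
We have
\begin{align}\label{poly-1}
(1+z^3)(1+q^2pz^3)X(z^2)&=q^{-1}z^2(1+qz)(1+qpz^5)X(q)\nonumber\\
&\quad+(1-z^2/q)(1-qpz^2)X(-qz^3)
\end{align}
and
\begin{align}\label{poly-2}
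(1+z)(1+z^3)D&=(1-z^2/q)(1-qz^2)(1+pz^3/q)(1+pz^5/q)\nonumber\\
&\quad+z(1+z/q)(1+qz)(1-pz^2/q)(1-pz^6/q).
\end{align}
\end{lemma}
\begin{proof}
Write $X(\xi)=1+e\xi+p\xi^2$. Let $\sum$ denote summation over the cyclic permutations of $(\xi_1,\xi_2,\xi_3)$. We have
\begin{align*}
\sum(\xi_2-\xi_3)=\sum\xi_1(\xi_2-\xi_3)=\sum(\xi_1^2-\xi_2\xi_3)(\xi_2-\xi_3)=0.
\end{align*}
Inspecting the coefficients of $1$, $e$, $p$, $ep$ and $p^2$, we deduce that
\begin{align*}
\sum(\xi_2-\xi_3)(1-p\xi_2\xi_3)X(\xi_1)=0.
\end{align*}
The case $(\xi_1,\xi_2,\xi_3)=(z^2,q,-qz^3)$, divided by $q$, is \eqref{poly-1}.

For \eqref{poly-2}, let $\sigma=q+q^{-1}$, $P=p/q$, $U=1-\sigma z^2+z^4$ and $V=z(1+\sigma z+z^2)$. Then $D=1-\sigma Pz^4+P^2z^8$, and the right side of \eqref{poly-2} is
\begin{align*}
&U(1+Pz^3)(1+Pz^5)+V(1-Pz^2)(1-Pz^6)\\
&\quad=(U+V)(1+P^2z^8)+P\big((z^3+z^5)U-(z^2+z^6)V\big).
\end{align*}
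Now $U+V=1+z+z^3+z^4=(1+z)(1+z^3)$, and
\begin{align*}
(z^3+z^5)U-(z^2+z^6)V=-\sigma z^4(1+z+z^3+z^4).
\end{align*}
This proves \eqref{poly-2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-sextic}]
Let $f(z)=(1+pz^5/q)\Phi(x,y;z)$ and $S(x,y)=\Lambda(f)$. Let $\widetilde{f}$ be obtained from $f$ by replacing $(x,y)$ with $(q^6x,q^6y)$. We shall verify \eqref{certificate} with $\kappa=X(q)$ and
\begin{align*}
H(z)&:=(1+z/q)(1-pz^2/q)\\
&\quad\times\frac{(-qz;q)_\infty(-xz^2,-yz^2;q^2)_\infty(-q^2pz^3;q^3)_\infty(pz^6/q;q^6)_\infty}{(z^2/q,pz^4/q^2;q^2)_\infty(qxz^3,qyz^3;q^3)_\infty}.
\end{align*}
All four terms of \eqref{certificate} are polynomial multiples of
\begin{align*}
\Omega:=\frac{(-q^2z;q)_\infty(-q^2xz^2,-q^2yz^2;q^2)_\infty(-q^5pz^3;q^3)_\infty(q^5pz^6;q^6)_\infty}{(z^2/q,pz^4/q^2;q^2)_\infty(qxz^3,qyz^3;q^3)_\infty}.
\end{align*}
Indeed, the definitions give
\begin{align*}
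f(z)&=(1-z^2/q)(1-qz^2)(1+pz^3/q)(1+pz^5/q)\cdot(1+q^2pz^3)X(z^2)\Omega,\\
H(z)&=(1+z/q)(1+qz)(1-pz^2/q)(1-pz^6/q)\cdot(1+q^2pz^3)X(z^2)\Omega,\\
\widetilde{f}(z/q^2)&=(1+qz)(1+qpz^5)\cdot(1+z)D\,\Omega,\\
H(qz)&=(1-z^2/q)(1-qpz^2)X(-qz^3)\cdot(1+z)D\,\Omega.
\end{align*}
By \eqref{poly-2}, the first two lines yield
\begin{align*}
f(z)+zH(z)=(1+z)(1+z^3)(1+q^2pz^3)X(z^2)D\,\Omega.
\end{align*}
By \eqref{poly-1}, the last two lines yield the same value for $X(q)q^{-1}z^2\widetilde{f}(z/q^2)+H(qz)$. Lemma \ref{lem-shift} therefore gives
\begin{align}\label{S-rec}
S(x,y)=(1+qx)(1+qy)S(q^6x,q^6y).
\end{align}

As $(x,y)\to(0,0)$, the function $f$ tends to $(-q^2z;q)_\infty/(q^3z^2;q^2)_\infty$ uniformly on a small disc. Hence iterating \eqref{S-rec} gives
\begin{align*}
S(x,y)=(-qx,-qy;q^6)_\infty S(0,0).
\end{align*}
By \eqref{Euler},
\begin{align*}
S(0,0)=\sum_{i,j\geq 0}\frac{q^{\binom{i+2j}{2}+\binom{i}{2}+2i+3j}}{(q;q)_i(q^2;q^2)_j},
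\end{align*}
and this is the left side of \eqref{Bressoud}. The theorem follows.
\end{proof}

\subsection{The three-parameter identity}
In this subsection we put $e_1=a+b+c$, $e_2=ab+ac+bc$ and $p=abc$, and we define
\begin{align*}
Y(w)&:=(1+aw)(1+bw)(1+cw)=1+e_1w+e_2w^2+pw^3,\\
Z(w)&:=(1-qabw^2)(1-qacw^2)(1-qbcw^2)=1-qe_2w^2+q^2e_1pw^4-q^3p^2w^6.
\end{align*}

\begin{lemma}\label{lem-poly-3}
We have
\begin{align}\label{poly-3}
&(1+qpw^3)\big((1-w)(1-qw)(1+qpw^2)-qw^2Y(1)\big)\nonumber\\
&\quad=(1-w)Z(w)-qw(1+qpw^2)Y(w).
\end{align}
\end{lemma}
\begin{proof}
Regard $e_1$, $e_2$ and $p$ as independent variables. Both sides are of degree one in $(e_1,e_2)$. On each side, the coefficients of $e_1$ and of $e_2$ are both $-qw^2-q^2pw^5$. When $e_1=e_2=0$, both sides expand to
\begin{equation*}
1-(1+q)w-p(q^2w^3+qw^4)-p^2\big((q^2+q^3)w^6-q^3w^7\big).\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-quadratic}]
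Let $f(z)=(1+pz^3/q^2)\Theta(a,b,c;z)$ and $T(a,b,c)=\Lambda(f)$. Let $\widetilde{f}$ be obtained from $f$ by replacing $(a,b,c)$ with $(q^2a,q^2b,q^2c)$. Define
\begin{align*}
H(z)&:=\frac{(-az/q,-bz/q,-cz/q;q)_\infty(-pz^2/q;q^2)_\infty}{(z/q;q)_\infty(abz^2/q,acz^2/q,bcz^2/q;q^2)_\infty},\\
\Psi&:=\frac{(-az,-bz,-cz;q)_\infty(-qpz^2;q^2)_\infty}{(z/q;q)_\infty(abz^2/q,acz^2/q,bcz^2/q;q^2)_\infty}.
\end{align*}
With $w=z/q$ we have
\begin{align*}
f(z)&=(1+qpw^3)(1-w)(1-qw)(1+qpw^2)\Psi, & H(z)&=(1+qpw^2)Y(w)\Psi,\\
\widetilde{f}(z/q^2)&=(1+qpw^3)\Psi, & H(qz)&=(1-w)Z(w)\Psi.
\end{align*}
Thus \eqref{poly-3}, multiplied by $\Psi$, is \eqref{certificate} with $\kappa=Y(1)$. By Lemma \ref{lem-shift},
\begin{align*}
T(a,b,c)=(1+a)(1+b)(1+c)T(q^2a,q^2b,q^2c).
\end{align*}
Iterating this and using the continuity of $\Lambda$, we obtain
\begin{align*}
T(a,b,c)=(-a,-b,-c;q^2)_\infty T(0,0,0).
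\end{align*}
Finally, \eqref{Euler} gives $T(0,0,0)=\sum_{n\geq 0}q^{n(n+1)/2}/(q;q)_n=(-q;q)_\infty$.
\end{proof}

\section{Proofs of the quadruple sum identities}\label{sec-quadruple}
For $y=0$, Theorem \ref{thm-sextic} says that
\begin{align}\label{one-parameter}
\Lambda\left(\frac{(-q^2z;q)_\infty(-xz^2;q^2)_\infty}{(q^3z^2;q^2)_\infty(qxz^3;q^3)_\infty}\right)=\Lambda\big(\Phi(x,0;z)\big)=\frac{(-qx;q^6)_\infty}{(q^2,q^3,q^4;q^6)_\infty}.
\end{align}
When $x=-q^3$, the two factors with base $q^2$ cancel and we obtain \eqref{AU}.

\subsection{Proof of Corollary \ref{cor-8}}
By \eqref{K-Lambda}, the identity \eqref{eq-8s} is the case $x=sq^4$ of \eqref{one-parameter}.

For \eqref{eq-8as}, let
\begin{align}\label{I-defn}
I(z):=\frac{(-q^2z;q)_\infty(-sq^4z^2;q^2)_\infty}{(q^3z^2;q^2)_\infty(sq^4z^3;q^3)_\infty}.
\end{align}
By \eqref{K-Lambda}, the four series $K$ in \eqref{eq-8as} are $\Lambda(I(q^rz))$ for $r=0,1,2,3$. From \eqref{shift} we have $\Lambda(I(q^2z))=\Lambda(zI(qz))$ and $q^3\Lambda(I(q^3z))=\Lambda(z^3I(z))$. Hence the left side of \eqref{eq-8as} equals
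\begin{align}\label{8a-Lambda}
\Lambda\big((1-sq^4z^3)I(z)\big)+sq\,\Lambda\big((1+q^2z)I(qz)\big).
\end{align}
Comparing the products, we find that
\begin{align*}
(1-sq^4z^3)I(z)&=(1+sq^4z^2)\Phi(sq^6,0;z),\\
(1+q^2z)I(qz)&=(1-q^3z^2)\Phi(sq^6,0;z).
\end{align*}
So \eqref{8a-Lambda} equals $(1+sq)\Lambda(\Phi(sq^6,0;z))$, and \eqref{eq-8as} follows from \eqref{one-parameter}.

Now let $s=1$. By \eqref{K-F}, the left sides of \eqref{eq-8s} and \eqref{eq-8as} become those of \eqref{KR8} and \eqref{KR8a}. The right sides agree as well, because
\begin{align*}
(-q^5;q^6)_\infty=\frac{(q^{10};q^{12})_\infty}{(q^5,q^{11};q^{12})_\infty}, \quad (-q;q^6)_\infty=\frac{(q^{2};q^{12})_\infty}{(q,q^{7};q^{12})_\infty}.
\end{align*}
This completes the proof. \qed

\subsection{Proof of Corollary \ref{cor-7}}
Denote the left sides of \eqref{KR7} and \eqref{KR7a} by $F_7$ and $F_{7a}$, and let
\begin{align*}
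g(z):=\frac{(-q^2z;q)_\infty(-q^4z^2;q^2)_\infty}{(q^3z^2;q^2)_\infty(q^3z^3;q^3)_\infty}.
\end{align*}
From \eqref{F-Lambda}, \eqref{quartic-split} and \eqref{shift} we get
\begin{align*}
F_7=\Lambda\left(\frac{1-q^3z^3}{1-qz}g(z)\right)=\Lambda\big((1+qz+q^2z^2)g(z)\big), \quad F_{7a}=\Lambda\big(g(qz)\big)=\Lambda\big(zg(z)\big).
\end{align*}
Therefore
\begin{align*}
F_7-qF_{7a}=\Lambda\big((1+q^2z^2)g(z)\big), \quad F_7+qF_{7a}=\Lambda\big((1+qz)^2g(z)\big).
\end{align*}
Clearly $(1+q^2z^2)g(z)=\Phi(q^2,0;z)$. Next, let $(a,b,c)=(\omega q^2,\omega^2q^2,q)$. Then $abc=q^5$, $ab/q=q^3$ and
\begin{align*}
(acz^2/q,bcz^2/q;q^2)_\infty&=(\omega qz,\omega^2qz,-\omega qz,-\omega^2qz;q)_\infty\\
&=(1-qz+q^2z^2)\frac{(q^3z^3;q^3)_\infty(-az,-bz;q)_\infty}{(qz;q)_\infty}.
\end{align*}
It follows that $(1+q^3z^3)\Theta(a,b,c;z)=(1+qz)^2g(z)$, which proves the first assertion of the corollary.

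Theorems \ref{thm-sextic} and \ref{thm-quadratic} now give
\begin{align}
F_7-qF_{7a}&=\frac{(-q^3;q^6)_\infty}{(q^2,q^3,q^4;q^6)_\infty}, \label{7-minus}\\
F_7+qF_{7a}&=(-q;q)_\infty(-q;q^2)_\infty\frac{(-q^6;q^6)_\infty}{(-q^2;q^2)_\infty}=(-q;q^2)_\infty^2(-q^6;q^6)_\infty. \label{7-plus}
\end{align}
On the other hand, \eqref{Jacobi} and \eqref{dissection} with $(a,b)=(-q,q^2)$ and $(a,b)=(q,-q^2)$ yield
\begin{align}
\vartheta(-q^5,-q^7)-q\vartheta(-q,-q^{11})&=(q,-q^2,-q^3,-q^4,q^5,q^6;q^6)_\infty, \label{theta-minus}\\
\vartheta(-q^5,-q^7)+q\vartheta(-q,-q^{11})&=(-q;q^2)_\infty(q^2;q^2)_\infty. \label{theta-plus}
\end{align}
Put $N=(q^2,q^{10};q^{12})_\infty/(q;q)_\infty$. Since
\begin{align*}
(q^2,q^{10};q^{12})_\infty=\frac{1}{(-q^2,-q^4;q^6)_\infty}=(q,-q;q^2)_\infty(-q^6;q^6)_\infty,
\end{align*}
multiplication by $N$ turns the products in \eqref{theta-minus} and \eqref{theta-plus} into those in \eqref{7-minus} and \eqref{7-plus}. Hence
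\begin{align*}
F_7=N(q^5,q^7,q^{12};q^{12})_\infty, \quad F_{7a}=N(q,q^{11},q^{12};q^{12})_\infty,
\end{align*}
which are \eqref{KR7} and \eqref{KR7a}. \qed

\section{Proofs of the partition identities}\label{sec-partition}
In this section we prove Theorem \ref{thm-partition}. Given a partition $\pi:\lambda_1+\cdots+\lambda_n$, we remove a staircase by setting $\mu_i=\lambda_i-i+1$. Since $|\pi|=\mu_1+\cdots+\mu_n+\binom{n}{2}$, we have
\begin{align}\label{staircase}
\sum_\pi s^{\nu(\pi)}q^{|\pi|}=\Lambda\Big(\sum_\pi s^{\nu(\pi)}q^{\mu_1+\cdots+\mu_n}z^n\Big).
\end{align}

Cut $\pi$ between $\lambda_i$ and $\lambda_{i+1}$ whenever $\lambda_{i+1}-\lambda_i\geq 2$, and call the pieces \emph{clusters}. The entries of $\mu$ belonging to a cluster form its \emph{word}. The condition $\lambda_{i+1}-\lambda_i\geq2$ is equivalent to $\mu_{i+1}>\mu_i$. So a partition corresponds to a sequence of words satisfying the following condition, and the first entry of the first word is the smallest part.
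\begin{quote}
$(*)$ The first entry of each word exceeds the last entry of the word before it.
\end{quote}

In each of the three cases, five shapes of cluster will occur. Four of them are common to all cases:
\begin{align*}
r&\mapsto S_k^1=(k), & r+(r+1)+(r+2)&\mapsto S_k^3=(k,k,k),\\
r+(r+1)&\mapsto S_k^2=(k,k), & r+r&\mapsto A_k=(k,k-1).
\end{align*}
The fifth shape has a word $B_k$ with three entries. Its last entry is $k-1$, and its entries add up to $3k-\delta$, where $\delta\in\{0,1,2\}$ depends on the case. We call $k$ the \emph{level} of each of these words, and we write $S_k$ for any of $S_k^1,S_k^2,S_k^3$.

Give a word with $\ell$ entries and sum $h$ the weight $q^hz^\ell$, with an extra factor $s$ for $S_k^2$, $S_k^3$ and $B_k$. Suppose that the words of level $k$ consist of any number of copies of $A_k$, any number of copies of $B_k$, and at most one $S_k$, in a prescribed order. Since
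\begin{align*}
1+q^kz+sq^{2k}z^2+sq^{3k}z^3=(1+q^kz)(1+sq^{2k}z^2),
\end{align*}
level $k$ then contributes the factor
\begin{align}\label{level}
L_k^{(\delta)}:=\frac{(1+q^kz)(1+sq^{2k}z^2)}{(1-q^{2k-1}z^2)(1-sq^{3k-\delta}z^3)}.
\end{align}

\subsection{Proof of the refinement of 8}
Avoiding $P_1$ and $P_2$ means that no part occurs three times and that only the largest part of a cluster can be repeated. Then $P_8$ allows at most three part sizes in a cluster, and $P_7$ forbids a repetition when there are three. So these four patterns are avoided exactly when every cluster has one of the four common shapes or the shape $r+(r+1)+(r+1)$. The word of the latter is $B_k=(k,k,k-1)$, and $\delta=1$. The runs correspond to the words $S_k^2$, $S_k^3$ and $B_k$.

By $(*)$, the word after $S_k$ may be any word of level at least $k+1$, and the word after $A_k$ or $B_k$ may be any word of level at least $k$. The pattern $P_{11}$ occurs exactly when some $B_k$ is directly followed by $A_k$. Thus the levels increase weakly, and at level $k$ the copies of $A_k$ come first, then the copies of $B_k$, then at most one $S_k$. The part 1 is absent exactly when all levels are at least 2. By \eqref{staircase}, the generating function is
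\begin{align*}
\Lambda\Big(\prod_{k\geq 2}L_k^{(1)}\Big)=\Lambda\big(\Phi(sq^4,0;z)\big).
\end{align*}
Now \eqref{one-parameter} gives \eqref{eq-refined} with $d=5$.

\subsection{Proof of the refinement of 8a}
First consider the partitions which avoid $P_1$, $P_3$, $P_6$, $P_8$ and $P_{10}$, with $s$ marking the runs. Here only the smallest part of a cluster can be repeated. Arguing as before, the fifth shape is $r+r+(r+1)$, so that $B_k=(k,k-1,k-1)$ and $\delta=2$. The pattern $P_{10}$ occurs exactly when some $A_k$ is directly followed by $B_k$. The levels again increase weakly, and at level $k$ the copies of $B_k$ come first, then the copies of $A_k$, then at most one $S_k$. Hence, for $j\geq 0$, those partitions whose parts are all at least $j+2$ have the generating function
\begin{align*}
\Lambda\Big(\prod_{k\geq j+2}L_k^{(2)}\Big)=\Lambda\big(I(q^jz)\big),
\end{align*}
where $I$ is defined in \eqref{I-defn}.

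We now impose the conditions on the small parts. There are three cases.

(1) Suppose that 1 is not a part. Adjoining 0 creates no run. The pattern $2+2+3$ occurs exactly when the first word is $B_2$, and by the ordering above this happens exactly when $B_2$ occurs at all. The contribution of this case is $\Lambda((1-sq^4z^3)I(z))$.

(2) Suppose that 1 is a part and 2 is not. The part 1 occurs once, and the other parts form an arbitrary partition of the above kind with parts at least 3. The set $\{0,1\}$ is one additional run. The contribution is $sq\Lambda(I(qz))$.

(3) Suppose that 1 and 2 are both parts. Each occurs once, since $1+1$ and $P_3$ are avoided, and 3 is not a part. The other parts form an arbitrary partition of the above kind with parts at least 4, and $\{0,1,2\}$ is one additional run. The contribution is $sq^3\Lambda(I(q^2z))=sq^3\Lambda(zI(qz))$.

The three contributions add up to \eqref{8a-Lambda}, which we evaluated in the proof of \eqref{eq-8as}. This gives \eqref{eq-refined} with $d=1$.

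\subsection{Proof of 8b}
Avoiding $P_2$ and $P_3$ means that a cluster with a repeated part has only one part size. By $P_4$ and $P_8$, every cluster has at most three parts. So the fifth shape is $r+r+r$, and we take $B_k=(k+1,k,k-1)$ and $\delta=0$. The statistic $\nu$ counts the words $S_k^2$, $S_k^3$ and $B_k$.

The pattern $P_5$ occurs exactly when some $B_k$ is directly followed by a word with first entry $k$. When $P_5$ is avoided, $P_{12}$ occurs exactly when some $A_k$ is directly followed by $B_{k-1}$. Together with $(*)$, this shows that $A_k$ may be followed by any word of level at least $k$, while $S_k$ and $B_k$ may be followed by $B_k$ or by any word of level at least $k+1$. Thus the levels increase weakly, and at level $k$ the copies of $A_k$ come first, then at most one $S_k$, then the copies of $B_k$.

The condition on the part 1 says that the first word is $S_1^2$, or $B_1$, or a word of level at least 2. By the ordering just found, the words of level 1 therefore consist of at most one $S_1^2$ followed by any number of copies of $B_1$. The generating function is
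\begin{align*}
\Lambda\Big(\frac{1+sq^2z^2}{1-sq^3z^3}\prod_{k\geq 2}L_k^{(0)}\Big)=\Lambda\big(\Phi(sq^2,0;z)\big),
\end{align*}
and \eqref{one-parameter} gives \eqref{eq-refined} with $d=3$. The proof of Theorem \ref{thm-partition} is complete. \qed

\begin{rem}
At $s=1$ the product for 8b is the one in \eqref{7-minus}. So the partitions in the third row of Table \ref{tab-refined} have the generating function $F_7-qF_{7a}$.
\end{rem}

\end{document}
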